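# Scaling Functions in Fluctuating Environments: Classification of the Universal One- and Multi-Species Population Dynamics Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider population dynamics models with any number of species, an arbitrary analytic saturation function, and fluctuating growth and effort rates. We determine which of them have a scaling function, that is, a function of the populations and of finitely many environmental variables that collapses the solutions onto the Malthus curve. One exists if and only if some products of powers of the populations obey a closed system that is of Riccati type in suitable coordinates. For models that are regular at low density, the condition is that a single such product obeys the Richards equation. We also obtain the exact number of independent scaling functions and evaluate it for the Tsoularis–Wallace and Lotka–Volterra models. Apart from these exceptions, the conjectured universality of stochastic and multi-species models, understood realization by realization, is false.

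**Keywords:** Complex systems, Population dynamics (ecology), Nonlinear dynamics, Stochastic processes

## I. Introduction

Growth laws are used to describe cell cultures, tumours and ecological communities. One way to test a law is to transform the data so that populations with different initial sizes fall on one curve. Since real populations interact and live in changing environments, it is important to know when such a data collapse is possible.

Martinez, Cabella and Ribeiro [1] associated with one-species models a *scaling function* $s$ such that $s(\tau)/s(0)=e^{\tau}$ for every initial condition. They treated constant coefficients up to the Tsoularis–Wallace model [2], and time-dependent coefficients in the Richards model [3]. They conjectured that this universality extends to stochastic and to multi-species models. Particular two-species models were solved afterwards [4]. With constant coefficients, the extension holds near any non-stationary point by the flow-box theorem, and global versions are known through Koopman eigenfunctions [5]. The difficulty lies in the fluctuations.

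Several related questions have been answered. By the Lie–Scheffers theorem [6], the general solution of a time-dependent system has a superposition rule when its vector fields generate a finite-dimensional Lie algebra. There is a stochastic version [7], the indecomposable systems correspond to primitive group actions [8], and some Lotka–Volterra examples are known [9]. Gaeta and Spadaro [10] classified the symmetries of scalar equations with environmental noise and proposed to classify their invariants. Arzhantsev, Gaifullin and Lopatkin [11] decided when monomial vector fields of Lotka–Volterra type generate a finite-dimensional algebra. In the opposite direction, finite ensembles of solutions are controllable for generic systems [12]. Agrachev and Kazandjian [13] proved this for $\dot x=f(x)+u(t)$, with generic divergence-free $f$ on tori of dimension two or three.

These works concern complete solvability, special classes of equations, or generic equations. A scaling function is only one relation, and it may exist when the algebra is infinite-dimensional. Here we give a necessary and sufficient condition, for every analytic model and any number of species. Under a non-degeneracy condition on the noise, we show the following.

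1. The maximal number of independent scaling functions is an integer $d$ fixed by the saturation function.
2. One has $d\ge1$ if and only if the model contains a closed Riccati system.
3. For models that are regular at low density, $d\ge1$ if and only if a product of powers of the populations obeys the Richards equation.
4. The Tsoularis–Wallace model keeps its universality only for a short list of exponents. A Lotka–Volterra community with an invertible interaction matrix has no scaling function unless some species is unaffected by all the others.

In Sec. II we introduce the algebraic tools. In Sec. III we define scaling functions in a fluctuating environment and count them. In Sec. IV we classify the models that have one, and in Sec. V we treat particular models. Sec. VI contains a general formula and our final remarks.

## II. Generalized Logarithm and Lie Algebra of a Growth Model

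We write $\ln_q x=(x^q-1)/q$, with $\ln_0=\ln$. For complex $q$ and $z$, $\ln_q e^z$ means $(e^{qz}-1)/q$.

Consider $n$ species with sizes $N_i$ and *saturation functions* (per capita growth rates) $G_i(N)$. Put $v_i=\ln N_i$ and $g(v)=G(N)$. We assume that $g$ is real analytic on a connected open set $\Omega\subset\mathbb R^n$.

For a vector field $X$, let $X'$ be its Jacobian matrix, and let $[X,Y]=Y'X-X'Y$. The space of constant fields is denoted by $\mathfrak t$. Bracketing with the $i$th unit field is the derivative $\partial_i$. The *algebra of the model* is the real Lie algebra $L$ generated by $g$ and $\mathfrak t$.

A *factor* is a linear surjection $w=\Pi v$ onto $\mathbb R^r$, $r\ge1$, such that $\Pi g(v)=\hat g(\Pi v)$ for some $\hat g$. The quantities $e^{w_i}$ are then products of powers of the populations that evolve on their own. The algebra $L$ projects onto the algebra $\hat L$ generated by $\hat g$ and the constant fields. We call the factor *finite* if $\dim\hat L<\infty$.

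A finite-dimensional space of analytic functions that is closed under all $\partial_i$ consists of exponential polynomials $\sum_\beta P_\beta(v)e^{\beta\cdot v}$, with finitely many $\beta\in\mathbb C^n$. Indeed, a basis solves a linear differential system with constant coefficients. The fields of a finite factor therefore extend to all of $\mathbb R^r$.

The central object is

$$W=\{\ell\in\mathbb R^n:\ \dim(\ell\cdot L)<\infty\},\qquad d=\dim W,\tag{1}$$

where $\ell\cdot L$ is the real vector space of the functions $\ell\cdot X$, $X\in L$.

We need to know that variable covectors give nothing new. Let $\mathbb K$ be the field of quotients of analytic functions on $\Omega$. Let $\mathcal M$ be the set of $\lambda\in\mathbb K^n$ for which $\lambda\cdot L$ is finite-dimensional over $\mathbb R$. It is a vector space over $\mathbb K$. For $Y\in L$, the Lie derivative $\mathcal L_Y\lambda=\lambda'Y+(Y')^{T}\lambda$ satisfies

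$$(\mathcal L_Y\lambda)\cdot X=Y\cdot\nabla(\lambda\cdot X)-\lambda\cdot[Y,X].$$

Hence $\mathcal M$ is stable under $\mathcal L_Y$, and in particular under each $\partial_i$.

Take a basis of $\mathcal M$ in reduced row echelon form. A derivative of a basis row belongs to $\mathcal M$ and vanishes in all pivot columns, so it is zero. The rows are therefore constant, and

$$\mathcal M=\mathbb K\,W.\tag{2}$$

For $\ell\in W$ and $Y\in L$, we get $\nabla(\ell\cdot Y)=\mathcal L_Y\ell\in\mathbb KW$. Thus the exponential polynomial $\ell\cdot Y$ is constant along the directions orthogonal to $W$. If $d\geq1$, a basis of $W$, taken as the rows of $\Pi$, gives a finite factor. Conversely, the rows of any finite factor lie in $W$. So *$d$ is the largest dimension of a finite factor, and $d=0$ if there is none.*

## III. Scaling Functions: Fluctuating Growth and Effort Rates

We now introduce the environment. We construct $d$ scaling functions and then show that there are no more.

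### A. The Model

Let $\tau(t)$ be the integrated growth rate and $E(t)\in\mathbb R^n$ the integrated effort rate. The model is

$$dv=g(v)\circ d\tau+dE,\tag{3}$$

in the Stratonovich sense, followed until it leaves $\Omega$ or explodes. We take $(\tau,E)$ to be a Brownian motion with drift, possibly degenerate. Then

$$dv=Y_0\,dt+\sum_{a\ge1}Y_a\circ dB_a,\qquad Y_0,Y_a\in\mathbb Rg+\mathfrak t,$$

with independent standard Brownian motions $B_a$.

Let $\mathcal I$ be the smallest space that contains the $Y_a$, $a\geq1$, and is stable under brackets with $Y_0$ and the $Y_a$. It is an ideal of codimension at most one in the algebra generated by these fields. We assume throughout:

**(N)** $\mathcal I$ has finite codimension in $L$.

Condition (N) holds whenever $Y_0$ and the $Y_a$ span $\mathbb Rg+\mathfrak t$. This covers $\tau=t$ with non-degenerate noise in the effort rates. It also covers one species with a noisy growth rate and a constant non-zero effort rate.

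For power laws $g=c+\sum_ja_je^{\beta_j\cdot v}$ with $\tau=t$, a single noise source $Y_1=\sigma\in\mathfrak t$ is enough, provided the numbers $\beta_j\cdot\sigma$ are distinct and non-zero. Repeated brackets of $\sigma$ with $Y_0$ then give a Vandermonde system, so each term $a_je^{\beta_j\cdot v}$ lies in $\mathcal I$. The algebra generated by these terms is stable under $\mathfrak t$, whence $L=\mathcal I+\mathfrak t$.

In Ref. [1], the collapse of the time-dependent Richards model uses two integrals of the environment. Accordingly, a *scaling function* is a $C^1$ function $s(v,\theta)>0$, with $\nabla_vs\ne0$, such that

$$\frac{s(v(t),\theta(t))}{s(v_0,\theta(0))}=e^{t}.\tag{4}$$

Here $\theta(t)$ consists of finitely many variables that depend on time and on the environment, but not on the initial condition $v_0$. Scaling functions are *independent* if their gradients in $v$ are. The finiteness of $\theta$ is essential, since with the whole history one could simply integrate Eq. (3) backwards.

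For the negative results we allow much more. A *collapse of rank $r$* at a time $t>0$ is a relation

$$F(v(t),v_0,\theta)=0\tag{5}$$

with the following properties:

- $F$ is a $C^1$ map from an open set into $\mathbb R^r$, and $\partial F/\partial v$ has rank $r$ everywhere.
- $\theta\in\mathbb R^m$, with $m$ finite, is any measurable function of the noise.
- The relation holds on a set of pairs (realization, $v_0$) of positive product measure.

Any $r$ independent scaling functions give a collapse of rank $r$.

### B. Construction of $d$ Scaling Functions

We apply the method of Wei and Norman [14] to the largest finite factor. Let $X_1,\dots,X_m$ be a basis of $\hat L$. For small $\theta\in\mathbb R^m$, compose their flows:

$$\Phi_\theta=e^{\theta_1X_1}\circ\cdots\circ e^{\theta_mX_m}.$$

These flows preserve $\hat L$. Therefore $\partial\Phi_\theta/\partial\theta_a=\sum_b\Lambda_{ba}(\theta)\,X_b\circ\Phi_\theta$, where $\Lambda$ is analytic and $\Lambda(0)$ is the identity.

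Let $y_a$ be the coordinate vector of $\hat Y_a$ in this basis. Define $\theta(t)$, until it leaves a small ball, by

$$d\theta=\Lambda(\theta)^{-1}\Big(y_0\,dt+\sum_{a\ge1}y_a\circ dB_a\Big),\qquad\theta(0)=0.\tag{6}$$

By the chain rule, $\Phi_{\theta(t)}(\Pi v_0)$ solves the equation of the factor, so it equals $\Pi v(t)$. Including $t$ among the environmental variables, the functions

$$s_i=\exp\big\{t+[\Phi_{\theta}^{-1}(\Pi v)]_i\big\},\qquad i=1,\dots,d,\tag{7}$$

are independent. They satisfy Eq. (4) up to a positive stopping time, for $v_0$ in any given bounded set. In particular, they give a collapse of rank $d$ at small times.

### C. Absence of Further Scaling Functions

Place $k$ replicates $z=(v^1,\dots,v^k)\in\Omega^k$ in the same environment. As in Refs. [12,15], consider

$$\mathcal I(z)=\{(X(v^1),\dots,X(v^k)):X\in\mathcal I\}.$$

Let $\rho_k$ be the maximal dimension of this space, with $\rho_0=0$. By analyticity, the maximum is attained for almost every $z$.

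#### 1. Growth of the rank

Fix $k-1$ points where the dimension is $\rho_{k-1}$. Let $\mathcal J$ be the space of fields of $\mathcal I$ that vanish at these points. By (N), $\mathcal J$ has finite codimension in $L$.

Any $\lambda\in\mathbb K^n$ that annihilates $\mathcal J$ therefore lies in $\mathcal M$, which has dimension $d$ by Eq. (2). So $\mathcal J$ contains $n-d$ fields that are independent over $\mathbb K$, and hence independent at some point $v^k$. This gives $\rho_k\ge\rho_{k-1}+n-d$, and

$$\rho_k\ge k(n-d).\tag{8}$$

#### 2. Spreading of the replicates

Let $\dim\mathcal I(z_0)=\rho$, and let $Z\subset\mathbb R^{nk}$ be a $C^1$ image of a manifold of dimension less than $\rho$. We claim that

$$\Pr[z(t)\text{ exists and lies in }Z]=0.\tag{9}$$

The argument is the standard one behind Hörmander's theorem [16, Sec. 2.3]. We repeat it because $\rho$ need not be the full dimension.

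Exhausting $\Omega^k$ by compact sets and cutting off the fields, we may assume that they have compact support. Let $J_u$ be the Jacobian of the flow of the replicates, and put $U_X(u)=J_u^{-1}X(z(u))$. The Malliavin matrix of $z(t)$ is $J_tC_tJ_t^T$, where

$$C_t=\sum_{a\geq1}\int_0^tU_{Y_a}U_{Y_a}^T\,du.$$

The range $R_t$ of $C_t$ increases with $t$. By Blumenthal's zero–one law, $R_{0+}=\bigcap_{t>0}R_t$ is almost surely a fixed subspace. Moreover, $R_u=R_{0+}$ before a positive stopping time $T$.

Take $\lambda\perp R_{0+}$. Then $\lambda\cdot U_{Y_a}=0$ on $[0,T)$ for $a\ge1$. For any field $X$,

$$dU_X=U_{[Y_0,X]}\,du+\sum_{a\ge1}U_{[Y_a,X]}\circ dB_a.$$

If $\lambda\cdot U_X=0$ on $[0,T)$, its quadratic variation vanishes, so $\lambda\cdot U_{[Y_a,X]}=0$ there. The remaining term then gives $\lambda\cdot U_{[Y_0,X]}=0$. By induction, $\lambda\perp\mathcal I(z_0)$.

Thus the Malliavin matrix has rank at least $\rho$ almost surely, and one of its principal minors of order $\rho$ is positive. The Bouleau–Hirsch criterion [17] states that the law of a Malliavin-differentiable vector, restricted to the event where its Malliavin determinant is positive, is absolutely continuous. Apply it to each set of $\rho$ coordinates of $z(t)$. Every projection of $Z$ on $\rho$ coordinates is a null set, so Eq. (9) follows.

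#### 3. Counting the constraints

Let $F$ have rank $r>d$ and $m$ parameters, and take $k=m+1$. For a fixed $z_0$, the equations $F(v^j,v_0^j,\theta)=0$, $j=1,\dots,k$, define a manifold in the variables $(z,\theta)$. If it is not empty, its dimension is

$$k(n-r)+m\le k(n-d)-1<\rho_k.$$

By Eq. (9), for almost every $z_0$ the replicates almost surely avoid its projection.

Now let $\mu$ be the random Lebesgue measure of the set of $v_0$ that satisfy Eq. (5). By Fubini's theorem, the mean of $\mu^k$ is the integral over $z_0$ of the probability that all $k$ replicates satisfy Eq. (5). This is zero, so $\mu=0$ almost surely.

**Result 1.** *The model has $d$ independent scaling functions and no collapse of rank greater than $d$. If $F$ has larger rank and $m$ parameters, then for almost every choice of $m+1$ initial conditions, almost surely no value of $\theta$ fits all $m+1$ replicates. If $d=0$, any number of replicates has a joint probability density, for almost every choice of initial conditions.*

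The last statement is the case $\rho=nk$ of the Bouleau–Hirsch argument above.

The obstruction also applies to deterministic effort rates. Take $\tau=t$ and non-degenerate noise, and choose $z_0$ of rank $\rho_k$ with all its components close to one point $v_*$. The map $E\mapsto z(t)$ is $C^1$ on an open set of continuous paths. This set contains the path $E(u)=-g(v_*)u$, so it has positive Wiener measure.

By the bound on the Malliavin matrix, the map has rank at least $\rho_k$ at some path, and hence at a nearby smooth path. Smooth effort rates therefore reach a manifold of dimension $\rho_k$. By the same dimension count, no relation (5) of rank greater than $d$ holds for all smooth effort rates and an open set of initial conditions.

## IV. Universal Growth Models

We now find the models with $d\ge1$. In this section, unless stated otherwise, we work with a finite factor of the *smallest* dimension $r$.

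### A. Arbitrary Saturation Function: Riccati Systems

Fix any point of $\mathbb R^r$ as the origin, and let $\mathfrak h\subset\hat L$ consist of the fields that vanish there. Then $\hat L=\mathfrak h\oplus\mathfrak t$. An element $H\in\mathfrak h$ acts on $\hat L/\mathfrak h\cong\mathbb R^r$ by $-H'(0)$.

#### 1. Irreducibility

Suppose that a subspace $V\subset\mathbb R^r$ is invariant under this action. Each $X\in\hat L$ differs from an element of $\mathfrak h$ by a constant, so $X'(0)V\subset V$. All partial derivatives of $X$ also belong to $\hat L$. Taylor's formula then gives $X'(w)V\subset V$ for every $w$.

Hence $\hat g$ modulo $V$ depends only on $w$ modulo $V$. If $V$ were proper and non-zero, this would give a smaller finite factor. So *$\mathfrak h$ acts irreducibly.*

#### 2. Non-semisimple algebra

Let $\mathfrak a\neq0$ be an abelian ideal of $\hat L$. It is closed under derivatives, so its values at the origin are not all zero. They form an invariant subspace, which must be $\mathbb R^r$.

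Choose $r$ fields of $\mathfrak a$ that are independent at the origin. They commute, so they are the fields $\partial/\partial u_i$ of some local coordinates $u$. Every field of $\mathfrak a$ commutes with them and is therefore constant in $u$. Since $\partial X/\partial u_i\in\mathfrak a$ for every $X\in\hat L$, all fields of $\hat L$ are affine in $u$.

#### 3. Semisimple algebra

Let $\langle\cdot,\cdot\rangle$ be the Killing form, and let $\mathfrak n=\mathfrak h^\perp$. As an $\mathfrak h$-module, $\mathfrak n$ is dual to $\hat L/\mathfrak h$, so it is irreducible. Thus either $\mathfrak n\cap\mathfrak h=0$ or $\mathfrak n\subset\mathfrak h$.

The first case is impossible. To see this, take dual bases $X_a$, $X^a$ of $\hat L$ and form the tensor field

$$Q(w)=\sum_aX_a(w)\otimes X^a(w).$$

It is invariant under $\hat L$, because the Killing form is. Since $\mathfrak t\subset\hat L$, it is constant. A basis adapted to $\hat L=\mathfrak h\oplus\mathfrak n$ shows that $Q(0)$ is non-degenerate. So $\hat L$ preserves a constant pseudo-Euclidean metric, and its fields are affine in $w$. Then $\mathfrak t$ is an abelian ideal, which contradicts semisimplicity.

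Hence $\mathfrak n\subset\mathfrak h$. The rest of the argument is a standard one for parabolic subalgebras (compare Ref. [18]). The Killing form vanishes on $\mathfrak n$, so $\mathfrak n$ is solvable by Cartan's criterion. The submodule $[\mathfrak n,\mathfrak n]$ is then proper, and therefore zero. Invariance of the form gives $[\mathfrak n,\hat L]\subset\mathfrak n^\perp=\mathfrak h$.

Thus $\hat L\supset\mathfrak h\supset\mathfrak n$ is a Lie algebra filtration with degrees $-1,0,1$. A map that preserves a filtration has the same trace as its graded map. The Killing form of the associated graded algebra is therefore the one induced by $\langle\cdot,\cdot\rangle$, and it is non-degenerate.

The graded algebra is thus semisimple, so its degree derivation is inner, given by an element of $\mathfrak h/\mathfrak n$. Lift this element to $\eta\in\mathfrak h$. The operator $\operatorname{ad}\eta$ acts on the three successive quotients as $-1$, $0$ and $1$, so it is diagonalizable. Its eigenspaces give a grading

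$$\hat L=L_{-1}\oplus L_0\oplus L_1,\qquad\mathfrak h=L_0\oplus L_1.\tag{10}$$

The subalgebra $L_{-1}$ is abelian and complementary to $\mathfrak h$. Choose local coordinates $u$, centred at the origin, in which it consists of the constant fields. Differentiation in $u$ lowers the degree, and $L_0$ and $L_1$ vanish at $u=0$. So $L_0$ is linear and $L_1$ is quadratic.

In both cases 2 and 3, the factor obeys

$$du=dA_0+(dA_1)\,u+(dA_2)(u,u),\tag{11}$$

in the Stratonovich sense, with coefficients $A_j$ linear in $(\tau,E)$. Conversely, if the fields of a factor lie locally in one of these algebras, the factor is finite by analyticity.

**Result 2.** *A model has a scaling function if and only if it has a factor whose algebra, in suitable local coordinates, consists of affine fields or is a semisimple algebra (10) of constant, linear and quadratic fields. That factor obeys the Riccati system (11).*

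The algebras (10) were classified by Kobayashi and Nagano [19]. Each of them contains universal models: take $v=u$ and any $g$ in the algebra. The other primitive systems of Ref. [8] are excluded here because the effort rates act by translations.

### B. Regular Saturation Function: The Richards Model

Most ecological models satisfy the following condition.

**(H)** There are a vector $\xi$, a matrix $M$ and a non-empty open set of points $v$ such that the rays $v+t\xi$, $t\ge0$, lie in $\Omega$ and $g'(v+t\xi)\to M$ as $t\to\infty$.

For $\xi=-(1,\dots,1)$, this says that the elasticities $\partial G_i/\partial\ln N_j$ have a limit when the community is diluted. It holds if $G$ is $C^1$ up to $N=0$. It also holds for sums of positive powers of the $N_j$, and with Gompertz terms $\ln N_j$ added.

#### 1. Solvability

Consider any finite factor, and put $\hat\xi=\Pi\xi$. By (H), $\hat g'(w+t\hat\xi)$ tends to a matrix $\hat M$ for $w$ in an open set.

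An exponential polynomial in $t$ tends to zero only if all its exponents have negative real part. In $\hat g'-\hat M$, group the terms $P_\beta(w)e^{\beta\cdot w}$ according to the value of $\beta\cdot\hat\xi$. Each group with $\operatorname{Re}\beta\cdot\hat\xi\ge0$ vanishes on an open set, so all its $P_\beta$ are zero. Integrating,

$$\hat g=\hat Mw+c+h,\qquad h\in\mathcal A,$$

where $\mathcal A$ is the space of exponential polynomial fields whose exponents all satisfy $\operatorname{Re}\beta\cdot\hat\xi<0$.

The space $\mathcal A$ is a Lie algebra, and it is stable under brackets with affine fields. Brackets add exponents, and only finitely many exponents occur in $\hat L$. So the ideal $\hat L\cap\mathcal A$ is nilpotent. The quotient embeds in the solvable algebra $\mathbb R\,\hat Mw+\mathfrak t$. Hence $\hat L$ is solvable.

By Lie's theorem, the complexification of $\hat L$ contains a field $Z\neq0$ with $[X,Z]=\chi(X)Z$ for all $X\in\hat L$, where $\chi(X)\in\mathbb C$. Taking $X$ constant gives $Z=e^{\beta\cdot w}a$, with $a\in\mathbb C^r\setminus\{0\}$. The eigenvalue equation becomes

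$$X'(w)\,a=[\beta\cdot X(w)-\chi(X)]\,a.\tag{12}$$

#### 2. Reduction to one equation

Return to the smallest factor. By Eq. (12), the real span of $\operatorname{Re}a$ and $\operatorname{Im}a$ is invariant. By irreducibility it is the whole space, so $r\le2$.

If $r=1$, put $z=w$ and $f=\hat g$. Eq. (12) reads $df/dz=qf+\text{const}$, with $q=\beta$.

If $r=2$, write $w=za+z^*a^*$ and $\hat g=fa+f^*a^*$, where the star denotes complex conjugation. Eq. (12) and its conjugate give

$$\frac{\partial f}{\partial z^*}=0,\qquad\frac{\partial f}{\partial z}=(\beta\cdot a)f+(\beta\cdot a^*)f^*-\chi(\hat g).$$

So $f$ is holomorphic, and therefore so is $(\beta\cdot a^*)f^*$. Either $\beta\cdot a^*=0$ or $f$ is constant. Again $df/dz=qf+\text{const}$, now with $q=\beta\cdot a$.

In both cases $f=c-b\ln_qe^z$, and $z=\ell\cdot v$ for some non-zero $\ell\in\mathbb C^n$. Writing $P=\prod_iN_i^{\ell_i}$, with $\ln P=\ell\cdot v$, we obtain

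$$\sum_i\ell_i\,G_i(N)=c-b\ln_qP.\tag{13}$$

Conversely, assume Eq. (13). The complex span of $1$ and $\ln_qe^z$ is closed under brackets in the variable $z$, so it contains $\ell\cdot L$. Then $\operatorname{Re}\ell$ and $\operatorname{Im}\ell$ lie in $W$, and $d\geq1$.

**Result 3.** *Under (H), a model has a scaling function if and only if Eq. (13) holds for some non-zero $\ell\in\mathbb C^n$ and constants $b,c,q\in\mathbb C$. In other words, a product of powers of the populations must obey the Richards equation, with the Gompertz ($q=0$) and Malthus ($b=0$) equations as particular cases.*

The scaling function is then explicit and holds as long as the solution exists. For $q\ne0$, put $I=\exp[(qc+b)\tau+q\,\ell\cdot E]$. Eqs. (3) and (13) give $d(IP^{-q})=bI\circ d\tau$, so

$$s=\exp\Big[t+IP^{-q}-b\int_0^tI\circ d\tau\Big].\tag{14}$$

This is the formula of Ref. [1], applied to $P$. For $q=0$,

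$$s=\exp\Big[t+e^{b\tau}\ln P-\int_0^te^{b\tau}\circ(c\,d\tau+\ell\cdot dE)\Big].\tag{15}$$

When $\ell$ is complex, the real and imaginary parts of the conserved quantity $\ln s-t$ give real scaling functions.

## V. Particular Growth Models

### A. Tsoularis–Wallace Model

For one species, Result 2 places $g$ and the unit field in the three-dimensional algebra of quadratic fields in $u$. On this algebra, bracketing with the unit field is a traceless singular operator. The Cayley–Hamilton theorem gives

$$\frac{d^3g}{dv^3}=\Delta\,\frac{dg}{dv}\tag{16}$$

for a real constant $\Delta$. Conversely, the solutions of Eq. (16) are closed under brackets. So $d=1$ if and only if Eq. (16) holds. The algebraic part of this statement is Lie's classification on the line [6].

The Tsoularis–Wallace model is $G=p^\alpha(-\ln_qp)^\gamma$, with $0<p=e^v<1$. For $q>0$,

$$g=q^{-\gamma}\sum_{j\ge0}(-1)^j\binom{\gamma}{j}e^{(\alpha+jq)v}.$$

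Eq. (16) requires every exponent that occurs to be $0$ or $\pm\sqrt\Delta$. There are at most three, so $\gamma\in\{0,1,2\}$. If there are two, one is zero or they are opposite. If there are three, the middle one is zero. This gives

$$\gamma=0;\qquad\text{or}\quad\gamma=1,\ \alpha\in\{0,-q/2,-q\};\qquad\text{or}\quad\gamma=2,\ \alpha=-q.\tag{17}$$

For $q<0$, the identity $\ln_qp=p^q\ln_{-q}p$ replaces $(\alpha,q)$ by $(\alpha+\gamma q,-q)$, which preserves this list. For $q=0$, $g=e^{\alpha v}(-v)^\gamma$ solves Eq. (16) only if $\gamma=0$, or if $\alpha=0$ and $\gamma\in\{1,2\}$. This is again the list (17).

**Result 4.** *The Tsoularis–Wallace model keeps its universality under fluctuations exactly in the cases (17).*

For example, $dp/dt=p^2(1-p)$ with a noisy effort rate has no collapse.

### B. Lotka–Volterra Model

Let $G_i=c_i-\sum_ja_{ij}N_j$, with interaction matrix $A=(a_{ij})$. Models with $N_j^{q_j}$ in place of $N_j$, $q_j>0$, reduce to this one by $v_j\to q_jv_j$ and $a_{ij}\to q_ia_{ij}$. Condition (H) holds. If $A$ is singular, any $\ell\neq0$ with $A^T\ell=0$ gives a Malthusian product, so $d\ge1$. From now on, $A$ is invertible.

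For $\ell\in W$, the derivative $\partial_j(\ell\cdot g)=-(A^T\ell)_je^{v_j}$ is a function of the largest finite factor. If it is non-zero, the unit vector $\mathbf e_j$ must lie in $W$. With $S=\{j:\mathbf e_j\in W\}$, we get

$$A^TW\subset\operatorname{span}\{\mathbf e_j:j\in S\}\subset W.$$

The dimensions agree, so these spaces are equal. Thus the largest finite factor is a *closed* set of species, meaning that $a_{ij}=0$ for $i\in S$ and $j\notin S$.

It remains to decide when a closed set is finite. The criterion is a case of the main theorem of Ref. [11], and it follows quickly from Sec. IV. The block $A_S$ is invertible. Its columns $A_j$ give fields $X_j=e^{v_j}A_j$, which generate $\hat L$ together with $\mathfrak t$.

Suppose that $S$ is finite in this sense. By Eq. (12), $a_jA_j$ is proportional to $a$ for every $j$. The columns are independent, so $a$ has only one non-zero component $a_j$, and $A_j$ is proportional to $\mathbf e_j$. This species acts on no other species of $S$. Removing it and repeating, we can order $S$ so that $A_S$ is lower triangular.

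For $i>j$, direct computation then gives

$$(\operatorname{ad}X_j)^lX_i=a_{ij}(a_{ij}+a_{jj})\cdots\big(a_{ij}+(l-1)a_{jj}\big)\,e^{v_i+lv_j}A_i.$$

These fields must eventually vanish. Therefore

$$a_{ji}=0\quad\text{and}\quad\nu_{ij}=-a_{ij}/a_{jj}\in\{0,1,2,\dots\}\qquad(i>j).\tag{18}$$

Conversely, assume Eq. (18), and put $x=A_S^{-1}v$ and $y_j=e^{-a_{jj}x_j}$. The constant fields become combinations of the $y_j\,\partial/\partial y_j$, and

$$X_j=-a_{jj}\prod_{l<j}y_l^{\nu_{jl}}\,\frac{\partial}{\partial y_j}.$$

Give the $y_j$ positive weights $\omega_j>\sum_{l<j}\nu_{jl}\omega_l$. All the generators are then polynomial fields of non-positive weight. Such fields form a finite-dimensional algebra, so the factor is finite.

**Result 5.** *For a Lotka–Volterra model with invertible $A$, the maximal number of independent scaling functions is the largest size of a closed set of species that can be ordered to satisfy Eq. (18). It is zero if and only if every species is affected by another one. For pure competition ($a_{ij}\ge0$), it equals the number of species that are affected by no other.*

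In particular, two species with $a_{12}a_{21}\neq0$ and $\det A\ne0$ have no collapse. By Sec. III A, this already happens with a single noise source, if the two species respond to it with distinct non-zero intensities.

## VI. Conclusion

We have classified the analytic growth models whose data collapse survives a fluctuating environment. A maximal independent set of scaling functions is given by the general formula

$$s_i=\exp\big\{t+[\Phi_{\theta(t)}^{-1}(\Pi v)]_i\big\},\qquad i=1,\dots,d,$$

where $\Pi$ is the largest finite factor and $\theta$ solves Eq. (6). Every model with $d\geq1$ contains a Riccati system. If the model is regular at low density, it contains the Richards equation. The time-dependent solution of Ref. [1], with complex exponents allowed, is thus present in every universal regular model, whatever the number of species.

Ref. [1] does not define universality for stochastic models. We have adopted the realization-by-realization meaning of its time-dependent formula, and in this sense both of its conjectures fail outside the classes above. We make no claim about the collapse of averages or distributions, about demographic noise, or about noise that violates (N). The general formula is established locally in time, whereas Eqs. (14) and (15) hold throughout the life of the solution.

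For experiments, Result 1 sets a limit on what fitting can achieve. If a community with $d=0$ follows Eq. (3), a formula with $m$ adjustable environmental parameters almost surely cannot collapse $m+1$ generic replicates exactly.
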